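\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ltwo}{\mathrm{L}_2}
\newcommand{\Lone}{\mathrm{L}_1}
\newcommand{\tx}{{\tt x}}
\newcommand{\Var}{\operatorname{Var}_{\mathcal{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\title{A necessary and sufficient condition for the Malliavin differentiability of L\'evy driven BSDEs}
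\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the solution of a L\'evy driven BSDE with a random Lipschitz generator $f$ belongs to the Malliavin Sobolev space $\DD$. The criterion is necessary and sufficient, and it presupposes no smoothness of $f$. It implies that a linear growth bound on the norm of $\D f$ is enough. We prove the latter also for generators that are only monotone in $y$.

We then decide whether it suffices to control $\D f$ along the solution. This is true for the jump part of the derivative and false for the Brownian part. The equation for the derivative is obtained from a chain rule for locally Lipschitz random functions.
\end{abstract}

\noindent\textit{Keywords:} Malliavin calculus for L\'evy processes; BSDEs with jumps; Poincar\'e inequality; chain rule.

\section{Introduction}

A backward stochastic differential equation (BSDE) prescribes the terminal value of an adapted process and asks for this process together with its martingale integrand. In control theory and finance the integrand describes the optimal strategy or the hedge (see \cite{EPQ}, \cite{Delong}), and Malliavin calculus is a main tool for studying it. For the Brownian equation
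\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s
\]
with smooth Markovian data, Pardoux and Peng \cite{PP} proved that the solution is Malliavin differentiable and that
\[
Z_r=\lim_{t\searrow r}\D_rY_t .
\]
El Karoui et al.\ \cite{EPQ} admitted random generators, and Ankirchner et al.\ \cite{AID} quadratic growth. Mastrolia et al.\ \cite{MPR} replaced the continuity of $\D f$ in $(y,z)$ by a convergence condition on Cameron--Martin difference quotients of $f$ along the solution.

For equations with jumps, after work of Delong and Imkeller \cite{DI}, C.~Geiss and Steinicke \cite[Theorem 4.4]{GS} obtained differentiability for every $\xi\in\DD$. Their generator is scalar, Lipschitz and $C^1$, and depends on the jump integrand through one integral functional. Its derivative $\D f$ is continuous in the solution variables and pointwise dominated by a single square integrable field. They note in \cite[Remark 4.1]{GS} that the domination is needed only along the solution and its Picard iterates. Locally Lipschitz and quadratic--exponential versions are given in \cite{GS2} and \cite{FT}.

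A different approach is the coupling method of S.~Geiss and Ylinen \cite{GY}. Their stability estimate \cite[Theorem 6.3]{GY}, combined with the description of $\DD$ by S.~Geiss and Zhou \cite{GZ}, gives a sufficient condition on the Wiener space that involves no derivative of $f$. Zhou \cite{Zhou} extended it to coupled forward-backward systems. H.~Geiss et al.\ \cite{GLRS} used \cite{GZ} in the L\'evy setting, for generators that are locally Lipschitz functionals of a forward path. All these conditions for BSDEs are sufficient ones.

\medskip
In this paper we consider $\R^n$-valued BSDEs driven by an arbitrary real L\'evy process $X$, with general dependence on the jump integrand. We resample a fraction $\theta$ of the noise, call the new process $X'$, and insert the \emph{resampled} solution $\Theta(X')$, where $\Theta=(Y,Z)$, into the \emph{original} generator. The results are the following.
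\begin{itemize}
\item For Lipschitz $f$, the solution is Malliavin differentiable if and only if the mean conditional variance of $\xi+\int_t^Tf(X,s,\Theta_s(X'))ds$, given the retained noise and $X'$, is $O(\theta)$ uniformly in $t$ (Theorem \ref{thm:iff}).
\item The conclusions of \cite[Theorem 4.4]{GS} hold as soon as $\xi\in\DD$ and $|\D f(s,\eta)|\le\Gamma_s+K(s)|\eta|$, with integrable $\Gamma$ and $K$ (Theorem \ref{thm:explicit} and Remark \ref{rem}). Neither differentiability of $f$ nor continuity of $\D f$ in $\eta$ is required. The solution remains differentiable if $f$ is only monotone in $y$, with arbitrary growth (Theorem \ref{thm:mon}).
\item One would most like to assume only that $\D f$ is square integrable along the solution. For the jump part this condition is necessary and sufficient (Theorem \ref{thm:explicit}\,(i)). For the Brownian part it is not sufficient, even for smooth bounded generators (Theorem \ref{thm:counter}).
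\end{itemize}
The idea of measuring smoothness by a coupling is taken from \cite{Hirsch}, \cite{GY} and \cite{GZ}. In \cite{GY} the generator is frozen at $\Theta(X)$. Freezing it at $\Theta(X')$, or at a conditional mean, makes a conditional Poincar\'e inequality available, and this turns bounds on $\D f$ into the criterion. We work in $\Ltwo$ only and do not treat quadratic growth in $z$.

\medskip
Section 2 fixes the notation. Section 3 introduces the resampling and proves a chain rule for random functions. It also shows that the chain rule \cite[Theorem 3.12]{GS} needs an additional hypothesis. Section 4 contains the results on BSDEs, their proofs and the counterexample.

\section{Setting}

Let $X=(X_t)_{t\in[0,T]}$ be a real c\`adl\`ag L\'evy process with Gaussian part $\sigma W$, L\'evy measure $\nu$ and compensated jump measure $\tilde N$. We use its augmented filtration $(\mathcal F_t)$. With $\R_0=\R\setminus\{0\}$ and the Lebesgue measure $\lambda$, put
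\[
\mu=\sigma^2\delta_0+\nu,\qquad \m=\lambda\otimes\mu,\qquad M(dt,dx)=\sigma\,dW_t\,\delta_0(dx)+\tilde N(dt,dx).
\]
For a Borel set $B\subseteq\R$, the restrictions of $\mu$ to $B$ and of $\m$ to $[0,T]\times B$ are $\mu_B$ and $\m_B$.

\medskip\noindent{\bf Notation: functionals}
\begin{itemize}
\item All Hilbert spaces are separable, and their norms are written $|\cdot|$. For a random element $F$ we put $\|F\|=(\E|F|^2)^{1/2}$.
\item Every $\mathcal F_T$-measurable $F$ is written as $F(X)$ with a Borel functional on the Skorohod space $D[0,T]$. For processes the functional is jointly measurable in time and path.
\item $X^{r,v}=X+v\one_{[r,T]}$ is the path with one additional jump.
\end{itemize}
{\bf Notation: BSDEs}
\begin{itemize}
\item $\mathcal S_2$ consists of the adapted c\`adl\`ag $\R^n$-valued processes $Y$ with $\sup_t|Y_t|\in\Ltwo$.
\item $\Ltwo(M)$ consists of the predictable $\Ltwo(\mu;\R^n)$-valued processes $Z$ with $\int_0^T\|Z_s\|^2ds<\infty$. Thus $Z_{s,0}$ is the Brownian integrand, and $Z_{s,x}$ for $x\ne0$ is the jump integrand, called $U_s(x)$ in \cite{GS}.
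\item $\int_t^{t'}Z\,dM$ stands for $\int_{]t,t']\times\R}Z_{s,x}M(ds,dx)$.
\end{itemize}

\section{Malliavin calculus}

\subsection{The spaces $\DD^B$}

A square integrable functional $F$ with values in a Hilbert space has a chaos expansion $F=\sum_kI_k(f_k)$ with respect to $M$, with symmetric kernels \cite{Ito}. Let $n_B((t_1,x_1),\dots,(t_k,x_k))$ be the number of indices $i$ with $x_i\in B$, and put
\[
\|\D^BF\|^2=\sum_{k\ge1}k!\int n_B\,|f_k|^2\,d\m^{\otimes k}\in[0,\infty].
\]
This is a measure in $B$. We write $F\in\DD^B$ if it is finite. In that case
\[
\D_{r,v}F=\sum_{k\ge1}kI_{k-1}(f_k((r,v),\cdot)),\qquad (r,v)\in[0,T]\times B,
\]
defines a random element $\D^BF$ of $\Ltwo(\m_B)$ with the above norm. We omit $B$ if $B=\R$, and write $\D^0$ and $\DD^0$ if $B=\{0\}$. The following facts are known.

\begin{enumerate}[(D1)]
\item A functional $F\in\Ltwo$ lies in $\DD^{\R_0}$ if and only if $F(X^{r,v})-F(X)$ is in $\Ltwo(\PP\otimes\m_{\R_0})$. This difference is then $\D_{r,v}F$, and it does not depend on the version of the functional \cite[Lemmas 3.2 and 3.3]{GS}.
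\item The closed operator $\D$ commutes with Bochner integrals in $\DD$. If $F\in\DD$ is $\mathcal F_t$-measurable, then $\D_{r,v}F=0$ for $r>t$. If $Z\in\Ltwo(M)$ and $\int_0^T\|\D Z_s\|^2ds<\infty$, then $\int_0^tZ\,dM\in\DD$, with derivative $Z_{r,v}+\int_r^t\D_{r,v}Z\,dM$ for $r\le t$ (see \cite[Lemmas 3.1--3.3]{DI}).
\item $\DD^0$ is the Wiener--Sobolev space of variables with values in the $\Ltwo$-space of the jump part \cite{ALV}. Hence the Gaussian calculus of \cite[Section 1.2]{Nualart} and \cite{Sugita} applies, including the chain rule for deterministic $C^1$ functions with bounded derivative. Call $(\varphi,h)$ a \emph{test pair} if $h\in\Ltwo(\m_{\{0\}})$ and $\varphi=\zeta\,\phi(I_1(h),I_1(h_1),\dots,I_1(h_l))$, where $h_i\in\Ltwo(\m_{\{0\}})$, $\phi\in C_c^\infty$, and $\zeta$ is a bounded functional of the jump part. Then $\delta(\varphi h)=\varphi I_1(h)-\la\D^0\varphi,h\ra$ is bounded, and
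\begin{equation}\label{ibp}
\E[F_1F_2\,\delta(\varphi h)]=\E[\varphi\la F_1\D^0F_2+F_2\D^0F_1,h\ra],\qquad F_1,F_2\in\DD^0 .
\end{equation}
Conversely, if $F$ and $w$ are square integrable and $\E[F\delta(\varphi h)]=\E[\varphi\la w,h\ra]$ for all test pairs, then $F\in\DD^0$ and $\D^0F=w$.
\end{enumerate}

\subsection{Resampling a fraction of the noise}

Fix $B$ and $\theta\in\,]0,1[$. Let $X^{(0)},X^{(1)},X^{(2)}$ be independent L\'evy processes whose measures $\mu$ are $\mu-\theta\mu_B$, $\theta\mu_B$ and $\theta\mu_B$. Choose the drifts so that $X^{(1)}$ and $X^{(2)}$ have the same law and $X^{(0)}+X^{(1)}$ has the law of $X$. Chaos kernels of a functional do not depend on the probability space \cite[Theorem 3.1]{GS}, so we may put
\[
X=X^{(0)}+X^{(1)},\qquad X'=X^{(0)}+X^{(2)},\qquad \C=\sigma(X^{(0)},X^{(2)}).
\]
Then $M=M^{(0)}+M^{(1)}$. For $B=\R$, the pair $(X,X')$ is the coupling behind Mehler's formula; see \cite{Nualart} and, for the Poisson case, \cite{LPS}. For a random element $F$ on this larger space we write
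\[
\bar F=\E[F|\C],\qquad \Var(F)=\E[|F-\bar F|^2\,|\,\C],\qquad [F]_\theta=\|F-\bar F\| .
\]
Thus $[\,\cdot\,]_\theta$ is a seminorm dominated by $\|\cdot\|$. For a functional $F=F(X)$ let $F'=F(X')$. It is $\C$-measurable. Given $X^{(0)}$, the variables $F$ and $F'$ are independent and identically distributed, so
\begin{equation}\label{copy}
\|F-F'\|=\sqrt2\,[F]_\theta .
\end{equation}

The next lemma is proved in the appendix. Criteria of type (i) appear in \cite{GZ} and \cite[Section 5]{GLRS}, and (ii) is a conditional form of the Poincar\'e inequality.

\begin{lemma}\label{lem:split}
Let $F=F(X)\in\Ltwo$.
\begin{enumerate}[(i)]
\item As $\theta\searrow0$, one has $[F]_\theta\searrow0$ and $\theta^{-1}[F]_\theta^2\nearrow\|\D^BF\|^2$.
\item If $F\in\DD^B$, then $\Var(F)\le\theta\,\E[|\D^BF|^2\,|\,\C]$ a.s.
\item If $Z\in\Ltwo(M)$, then $\E[\int_t^TZ\,dM|\C]=\int_t^T\bar Z\,dM^{(0)}$. If moreover $F$ is $\R^n$-valued and $\mathcal F_t$-measurable, then
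\[
\Big[F+\int_t^TZ\,dM\Big]_\theta^2=[F]_\theta^2+\int_t^Tq_\theta(s)\,ds,\quad\text{where } q_\theta(s)=[Z_s]_\theta^2+\theta\|\one_B\bar Z_s\|^2 .
\]
\end{enumerate}
\end{lemma}

\subsection{Malliavin calculus for random functions}

Let $V$ be a Hilbert space and let $F\colon D[0,T]\times V\to\R^n$ be Borel and continuous in its second variable. We call a function on $D[0,T]\times V$ \emph{locally square integrable} if, for every $R$, its values at $(X,\eta)$, $|\eta|\le R$, are dominated by one variable in $\Ltwo$.

A \emph{$B$-majorant} of $F$ is a locally square integrable Borel function $\rho\ge0$, upper semicontinuous in $\eta$, such that for every $\eta\in V$
\[
F(X,\eta)\in\DD^B\quad\text{and}\quad|\D^BF(X,\eta)|\le\rho(X,\eta)\ \text{ a.s.}
\]
Only the $\Ltwo(\m_B)$-norm of the derivative is bounded here.

\subsubsection{A Poincar\'e inequality at a frozen argument}

\begin{lemma}\label{lem:frozen}
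Let $F$ be locally square integrable with $B$-majorant $\rho$. If $G$ is $V$-valued and $\C$-measurable, then
\[
\Var(F(X,G))\le\theta\,\E[\rho(X,G)^2\,|\,\C]\quad\text{a.s.},
\]
where both sides are defined on each of the sets $\{|G|\le R\}\in\C$.
\end{lemma}

\begin{proof}
If $G$ takes countably many values, apply Lemma \ref{lem:split}\,(ii) on each level set. In general, choose countably valued $\C$-measurable $G_j$ with $|G_j-G|\le1/j$. On $\{|G|\le R\}$, use conditional dominated convergence on the left. On the right, use the reverse Fatou lemma and upper semicontinuity.
\end{proof}

\subsubsection{The chain rule for $\D^0$}

We now suppress $X$ and assume the following.
\begin{itemize}
\item[(L)] $F(\eta)\in\DD^0$ for all $\eta$. For each $R$ there is $K_R\in\Ltwo$ such that $F$ is a.s.\ $K_R$-Lipschitz on $\{|\eta|\le R\}$, and $|\D^0F(\eta)|\le K_R$ a.s.\ for each $|\eta|\le R$.
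\end{itemize}
Since $\D^0$ is closed, $\eta\mapsto\D^0F(\eta)$ is weakly continuous in $\Ltwo$. It therefore has a jointly measurable version.

Let $\pi_k$ be the orthogonal projections onto increasing finite-dimensional subspaces $V_k$ with dense union. Let $\psi_k$ be a smooth probability density on $V_k$ supported in $\{|u|\le1/k\}$. For a $V$-valued $G\in\DD^0$ put
\[
F_k(\eta)=\int_{V_k}\!F(u)\psi_k(u-\pi_k\eta)\,du,\quad A_k=\nabla F_k(G),\quad \gamma_k=\int_{V_k}\!\D^0F(u)\,\psi_k(u-\pi_kG)\,du .
\]
On $\{|G|\le R\}$, both $|\gamma_k|$ and the operator norm of $A_k$ are at most $K_{R+2}$.

We call $(\gamma,A)$ a \emph{linearization} of $F$ at $G$ if it is the a.s.\ limit, as $j\to\infty$, of deterministic convex combinations of $\{(\gamma_k,A_k):k\ge j\}$. Linearizations exist. Indeed, after division by $1+\sup_k(|\gamma_k|+|A_k|)$ the sequence is bounded in a Hilbert space $\Ltwo$, and weak compactness and Mazur's lemma apply.

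\begin{theorem}\label{thm:chain}
Assume (L), $G\in\DD^0$ and $F(G)\in\Ltwo$. Let $(\gamma,A)$ be a linearization of $F$ at $G$.
\begin{enumerate}[(i)]
\item $F(G)\in\DD^0$ if and only if $\|\gamma+A\,\D^0G\|<\infty$. In this case $\D^0F(G)=\gamma+A\,\D^0G$.
\item Every $\{0\}$-majorant satisfies $|\gamma|\le\rho(X,G)$. If $|F(\eta)-F(\tilde\eta)|\le\ell(\eta-\tilde\eta)$ for a continuous seminorm $\ell$, then $|A\eta|\le\ell(\eta)$.
\item If $F$ is a.s.\ $C^1$, then $A=\nabla F(G)$. If $\D^0F(\eta)$ has a version that is a.s.\ continuous in $\eta$, then $\gamma=(\D^0F)(\eta)|_{\eta=G}$.
\end{enumerate}
\end{theorem}

The proof uses mollification, as for deterministic Lipschitz functions in \cite[Proposition 1.2.4]{Nualart}. For nonautonomous chain rules in finite dimensions see \cite{ACDD}.

\begin{proof}
(i) Take a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $]-\infty,1]$ and $0$ on $[2,\infty[$. Put $\chi_R=\chi(|G|^2/R^2)$. Then $\chi_R$ and $\D^0\chi_R$ vanish on $\{|G|>2R\}$, and $|\D^0\chi_R|\le C|\D^0G|/R$.

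Apply \eqref{ibp} to the coordinates of $F(u)$ and to $\chi_R\psi_k(u-\pi_kG)$, and integrate over $u\in V_k$. Only $|u|\le2R+1$ contributes, so (L) justifies Fubini's theorem. We obtain
\[
\E[\chi_RF_k(G)\delta(\varphi h)]=\E\big[\varphi\la\chi_R(\gamma_k+A_k\D^0G)+F_k(G)\D^0\chi_R,h\ra\big].
\]
We have $F_k(G)\to F(G)$ a.s. On $\{|G|\le2R\}$ all integrands are dominated by a constant multiple of $(|F(0)|+K_{2R+2})(1+|\D^0G|)\in\Lone$. Passing to the limit along the convex combinations gives, with $w=\gamma+A\D^0G$,
\begin{equation}\label{weak}
\E[\chi_RF(G)\delta(\varphi h)]=\E\big[\varphi\la\chi_Rw+F(G)\D^0\chi_R,h\ra\big].
\end{equation}
If $\|w\|<\infty$, let $R\to\infty$. Since $F(G)\D^0\chi_R\to0$ in $\Lone$, (D3) yields $F(G)\in\DD^0$ with derivative $w$. If $F(G)\in\DD^0$, compare \eqref{weak} with \eqref{ibp} for $F(G)$ and $\chi_R$. This gives $\chi_R(w-\D^0F(G))=0$ for all $R$.

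(ii) and (iii). The averages defining $\gamma_k$ and $A_k$ involve only points within distance $|G-\pi_kG|+1/k$ of $G$, and this distance tends to $0$. Hence $\limsup_k|\gamma_k|\le\rho(X,G)$. Also $|A_k\eta|\le\ell(\pi_k\eta)\to\ell(\eta)$. Under the assumptions of (iii), $A_k$ and $\gamma_k$ themselves converge to the stated limits. All these properties pass to limits of the convex combinations.
\end{proof}

In \cite[Theorem 3.12]{GS} no integrable local Lipschitz constant is assumed. The hypotheses there are that $F$ is a.s.\ $C^1$, that $\D^0F$ has a locally uniform modulus of continuity in $\eta$, and that $(\D^0F)(G)$, $\nabla F(G)$ and $\nabla F(G)\D^0G$ are sufficiently integrable. The next example shows that they do not suffice. The application to BSDEs in \cite{GS} concerns Lipschitz functions and is not affected.

\begin{example}
Let $X=W$ and $T\ge1$. Let $C$ be the Cantor set and $\Lambda$ the Cantor function, extended to $\R$ by constants. It is bounded and $\frac12$-H\"older. With a smooth probability density $\psi$ supported in $[-1,1]$, put
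\[
\varepsilon(x)=\min\{\operatorname{dist}(x,C),\tfrac12\}^4,\qquad\Phi(x,y)=\int\Lambda(y+\varepsilon(x)u)\psi(u)\,du .
\]
Let $F(y)=\Phi(W_1,y)$ and $G=W_1$. Since $W_1\notin C$ a.s., $F$ is a.s.\ $C^\infty$.

The derivative of the integral with respect to $\varepsilon$ is $-\varepsilon^{-1}\int\Lambda(y+\varepsilon u)(u\psi(u))'du$. As $\int(u\psi)'du=0$, it is $O(\varepsilon^{-1/2})$. Its increment between $y$ and $\tilde y$ is
\[
O\big(\varepsilon^{-1}\min\{\varepsilon,|y-\tilde y|\}^{1/2}\big)=O\big(\varepsilon^{-3/4}|y-\tilde y|^{1/4}\big).
\]
Moreover $|\varepsilon'(x)|\le4\varepsilon(x)^{3/4}$ a.e. So $\Phi$ is Lipschitz in $x$, and $\D^0F(y)$ is bounded and $\frac14$-H\"older in $y$ with deterministic constants.

For $x\notin C$, the function $\Lambda$ is constant on a neighbourhood of $[x-\varepsilon(x),x+\varepsilon(x)]$. Therefore $\nabla F(G)=0$ and $(\D^0F)(G)=0$, while $F(G)=\Lambda(W_1)$. As $\Lambda$ is not absolutely continuous, $F(G)$ belongs to no space $\mathbb D_{1,p}$.
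\end{example}

\section{Malliavin derivative of solutions to BSDEs}

From now on $V=\R^n\times\Ltwo(\mu;\R^n)$. We study
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(X,s,Y_s,Z_s)\,ds-\int_t^TZ\,dM,\qquad0\le t\le T .
\end{equation}
A solution is a pair $\Theta=(Y,Z)\in\mathcal S_2\times\Ltwo(M)$ that satisfies \eqref{bsde}, with an a.s.\ absolutely convergent time integral. We fix nonnegative $a\in\Lone[0,T]$ and $b\in\Ltwo[0,T]$, and put $\ell_s(y,z)=a(s)|y|+b(s)|z|$. The letter $c$ denotes constants that depend only on $\int_0^T(a+b^2)ds$. The assumptions on the data are as follows.

\medskip\noindent
$({\bf A}_\xi)$ \ $\xi\in\Ltwo(\PP;\R^n)$.

\smallskip\noindent
$({\bf A}_f)$
\begin{enumerate}[\quad a)]
\item $f\colon D[0,T]\times[0,T]\times V\to\R^n$ is Borel, and $f(\tx,s,\eta)$ depends on $\tx$ only through $\tx(\cdot\wedge s)$.
\item $\int_0^T\|f(X,s,0)\|\,ds<\infty$.
\item $|f(\tx,s,\eta)-f(\tx,s,\tilde\eta)|\le\ell_s(\eta-\tilde\eta)$.
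\end{enumerate}
These assumptions give a unique solution, by the contraction argument of \cite{TL} and \cite{BBP} on finitely many intervals where $\int(a+b^2)ds$ is small. We write
\[
g_s=f(X,s,\Theta_s),\qquad\hat g_s=f(X,s,\Theta_s'),\quad\text{where }\Theta_s'=\Theta_s(X'),
\]
and
\[
\N_B^2=\sup_{t\in[0,T]}\|\D^BY_t\|^2+\int_0^T\big(\|\D^BZ_s\|^2+\|\one_BZ_s\|^2\big)ds .
\]
The solution is \emph{$B$-differentiable} if $\N_B<\infty$. It is \emph{strongly $B$-differentiable} if in addition $\int_0^T\|\D^Bg_s\|ds<\infty$, so that \eqref{bsde} can be differentiated term by term. Again we omit $B=\R$.

\begin{theorem}\label{thm:iff}
Assume $({\bf A}_\xi)$ and $({\bf A}_f)$, and let $B\subseteq\R$ be a Borel set. Put
\[
\beta(\theta)=\frac1{\sqrt\theta}\sup_{t\in[0,T]}\Big[\xi+\int_t^T\hat g_s\,ds\Big]_\theta,\qquad L_B=\liminf_{\theta\searrow0}\frac1{\sqrt\theta}\int_0^T[\hat g_s]_\theta\,ds .
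\]
\begin{enumerate}[(i)]
\item The solution is $B$-differentiable if and only if $\beta$ is bounded. More precisely,
\[
c^{-1}\sup_{0<\theta<1}\beta(\theta)\le\N_B\le c\liminf_{\theta\searrow0}\beta(\theta).
\]
\item The solution is strongly $B$-differentiable if and only if $\xi\in\DD^B$ and $L_B<\infty$. More precisely,
\[
c^{-1}(\|\D^B\xi\|+L_B)\le\N_B+\int_0^T\|\D^Bg_s\|\,ds\le c\,(\|\D^B\xi\|+L_B).
\]
\end{enumerate}
\end{theorem}

To express the criterion through $\D f$, we introduce one condition for each part of the noise.
\begin{itemize}
\item[(J)] $\int_0^Tj(s)\,ds<\infty$, where
\[
j(s)^2=\E\int_{[0,T]\times\R_0}|f(X^{r,v},s,\Theta_s)-f(X,s,\Theta_s)|^2\,\m(dr,dv).
\]
\item[(W)] For a.e.\ $s$, the function $f(\cdot,s,\cdot)$ has a $\{0\}$-majorant $\rho_s$, jointly Borel in $s$. With $X'$ constructed for $B=\{0\}$,
\[
\liminf_{\theta\searrow0}\int_0^T\|\rho_s(X,\Theta_s')\|\,ds<\infty .
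\]
\end{itemize}

\begin{theorem}\label{thm:explicit}
Assume $({\bf A}_\xi)$ and $({\bf A}_f)$.
\begin{enumerate}[(i)]
\item The solution is strongly $\R_0$-differentiable if and only if $\xi\in\DD^{\R_0}$ and (J) holds.
\item It is strongly $\{0\}$-differentiable if $\xi\in\DD^0$ and (W) holds.
\item If it is strongly differentiable, then for $\m$-a.e.\ $(r,v)$ the process $(\D_{r,v}Y_t)_{t\in[r,T]}$ has a c\`adl\`ag version, and
\[
Z_{r,v}=\lim_{t\searrow r}\D_{r,v}Y_t\qquad\PP\otimes\m\text{-a.e.}
\]
\item Let $\xi\in\DD$, and let (J) and (W) hold. Then the solution is strongly differentiable. For $\m$-a.e.\ $(r,v)$, the derivative $\D_{r,v}\Theta$ vanishes on $[0,r[$, and on $[r,T]$ it is a version of the unique solution of
\begin{equation}\label{dbsde}
\mathcal Y_t=\D_{r,v}\xi+\int_t^TF_{r,v}(s,\mathcal Y_s,\mathcal Z_s)\,ds-\int_t^T\mathcal Z\,dM,
\end{equation}
where
\[
F_{r,v}(s,\eta)=\begin{cases}\gamma_s(r)+A_s\eta,&v=0,\\ f(X^{r,v},s,\Theta_s+\eta)-f(X,s,\Theta_s),&v\ne0.\end{cases}
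\]
Here $(\gamma,A)$ is progressively measurable, and for a.e.\ $s$ the pair $(\gamma_s,A_s)$ is a linearization of $f(X,s,\cdot)$ at $\Theta_s$. In particular $|\gamma_s|\le\rho_s(X,\Theta_s)$ and $|A_s\eta|\le\ell_s(\eta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item Suppose that $\rho_s(X,\eta)=\Gamma_s+\Phi_s(\eta)$, with $\Gamma\ge0$ and a deterministic $\Phi\ge0$ of any growth. Since $\Theta'$ and $\Theta$ have the same law, (W) holds whenever $\int_0^T(\|\Gamma_s\|+\|\Phi_s(\Theta_s)\|)ds<\infty$.
\item Suppose that, for a.e.\ $s$ and all $\eta$, $f(X,s,\eta)\in\DD$ and
\begin{equation}\label{lin}
|\D f(X,s,\eta)|\le\Gamma_s+K(s)|\eta|\ \text{ a.s.},\qquad\int_0^T\big(\|\Gamma_s\|+K(s)^2\big)ds<\infty,
\end{equation}
with deterministic $K$. Then (W) holds by item 1. Condition (J) holds too. Indeed, by (D1) the $\Ltwo(\m_{\R_0})$-norm of $f(X^{r,v},s,\eta)-f(X,s,\eta)$ is a.s.\ bounded by $\Gamma_s+K(s)|\eta|$ on a countable dense set of $\eta$. By Fatou's lemma it is so bounded for all $\eta$ simultaneously. Thus all conclusions of Theorem \ref{thm:explicit} hold for every $\xi\in\DD$.
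\item The generators of \cite[Theorem 4.4]{GS} satisfy $({\bf A}_f)$, after a change on a null set of paths, and they satisfy \eqref{lin} with $K=0$. Under the smoothness assumed there, Theorem \ref{thm:chain}\,(iii) turns \eqref{dbsde} into the equation of that theorem.
\end{enumerate}
\end{remark}

\begin{example}
Let $X=W$ and $n=1$. Let $\zeta_1,\zeta_2,\dots$ be the normalized increments of $W$ over disjoint subintervals of $[0,T/2]$, and put
\[
f(W,s,z)=\one_{\{s>T/2\}}\sum_{k\ge1}\big(\tfrac12-|z-k|\big)^+\sin\zeta_k .
\]
Then \eqref{lin} holds with $\Gamma=\frac12$ and $K=0$. But $f$ is not $C^1$, and $\sup_z|\D_{r,0}f(W,s,z)|$ is not square integrable for $s>T/2$, so \cite{GS} does not apply. For such $s$ and every $\theta$, one also has $\sup_z|f(X,s,z)-f(X',s,z)|=1$ a.s. So coupling bounds that are uniform in $z$ do not apply either.
\end{example}

\subsection{Proof of Theorem \ref{thm:iff}}

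{\tt Step 1.} Put $e(t)=[\xi+\int_t^Tg_sds]_\theta$ and $e^*(t)=\sup_{s\ge t}e(s)$. These are finite, since $\int_0^T\|g_s\|ds<\infty$. By \eqref{bsde} and Lemma \ref{lem:split}\,(iii),
\begin{equation}\label{energy}
e(t)^2=[Y_t]_\theta^2+\int_t^Tq_\theta(s)\,ds .
\end{equation}
Hence the quantity
\[
\alpha(\theta)=\sup_t[Y_t]_\theta^2+\int_0^Tq_\theta(s)\,ds
\]
lies between $e^*(0)^2$ and $2e^*(0)^2$. We have $\|\one_B\bar Z_s\|^2=\|\one_BZ_s\|^2-[\one_BZ_s]_\theta^2$. So Lemma \ref{lem:split}\,(i) and monotone convergence give
\begin{equation}\label{limit}
\alpha(\theta)/\theta\nearrow\N_B^2\qquad\text{as }\theta\searrow0 .
\end{equation}

{\tt Step 2.} By the Lipschitz condition and \eqref{copy},
\[
\|g_s-\hat g_s\|\le\sqrt2\,\big(a(s)[Y_s]_\theta+b(s)[Z_s]_\theta\big).
\]
Together with \eqref{energy} and the Cauchy--Schwarz inequality this yields, for $t\le t'$,
\begin{equation}\label{gg}
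\int_t^{t'}\|g_s-\hat g_s\|\,ds\le\kappa(t,t')\,e^*(t),\qquad\kappa(t,t')=\sqrt2\Big(\int_t^{t'}a\,ds+\Big(\int_t^{t'}b^2ds\Big)^{1/2}\Big).
\end{equation}
Write $\kappa=\kappa(0,T)$ and $S=\sqrt\theta\,\beta(\theta)$. The triangle inequality and \eqref{gg} give $S\le(1+\kappa)e^*(0)$.

For the reverse bound, choose $0=t_0<\dots<t_m=T$ with $\kappa(t_i,t_{i+1})\le\frac12$, where $m$ depends only on $\int_0^T(a+b^2)ds$. Splitting the integral in \eqref{gg} at $t_{i+1}$, we get
\[
e^*(t_i)\le S+\tfrac12e^*(t_i)+\kappa\,e^*(t_{i+1}).
\]
Since $e^*(T)=[\xi]_\theta\le S$, backward induction gives $e^*(0)\le cS$. Thus $\alpha(\theta)/\theta$ and $\beta(\theta)^2$ are comparable for every $\theta$, and (i) follows from \eqref{limit}.

{\tt Step 3.} We have $\sqrt\theta\,\beta(\theta)\le[\xi]_\theta+\int_0^T[\hat g_s]_\theta ds$, so (i) implies $\N_B\le c(\|\D^B\xi\|+L_B)$. Also $\|\D^B\xi\|\le\N_B$. It remains to consider the case $\N_B<\infty$. Then \eqref{gg} and \eqref{limit} give
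\[
\Big|\int_0^T[g_s]_\theta\,ds-\int_0^T[\hat g_s]_\theta\,ds\Big|\le\kappa\sqrt\theta\,\N_B .
\]
Divide by $\sqrt\theta$ and use monotone convergence. It follows that $L_B$ and $\int_0^T\|\D^Bg_s\|ds$ are both infinite or differ by at most $\kappa\N_B$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

(i) Let the solution be strongly $\R_0$-differentiable. Then $\xi=Y_T\in\DD^{\R_0}$. By (D1), for $v\ne0$,
\begin{equation}\label{jump}
\D_{r,v}g_s=f(X^{r,v},s,\Theta_s+\D_{r,v}\Theta_s)-f(X,s,\Theta_s).
\end{equation}
Hence $j(s)\le\|\D^{\R_0}g_s\|+a(s)\|\D^{\R_0}Y_s\|+b(s)\|\D^{\R_0}Z_s\|$, which is integrable.

For the converse take $B=\{|x|>1/k\}$, so that $\nu(B)<\infty$. Up to a drift, $X^{(1)}$ is a compound Poisson process whose jumps have intensity $\theta\m_B$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} bounds the variance of a square integrable Poisson functional by the expected squared effect of adding one point, integrated against the intensity. We apply it to $\hat g_s$ conditionally on $\C$. As $\Theta_s'$ is $\C$-measurable, we obtain
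\[
[\hat g_s]_\theta^2\le\theta\,\E\int|f(X^{r,v},s,\Theta_s')-f(X,s,\Theta_s')|^2\,\m_B(dr,dv).
\]
Replacing $\Theta_s'$ by $\Theta_s$ and using \eqref{copy}, we find
\[
\theta^{-1/2}[\hat g_s]_\theta\le j(s)+2\sqrt{2T\nu(B)}\,\big(a(s)[Y_s]_\theta+b(s)[Z_s]_\theta\big).
\]
The time integral of the last term tends to $0$ as $\theta\searrow0$, by Lemma \ref{lem:split}\,(i) and dominated convergence. So $L_B\le\int_0^Tj\,ds$, and Theorem \ref{thm:iff}\,(ii) gives
\[
\N_B+\int_0^T\|\D^Bg_s\|ds\le c\Big(\|\D^{\R_0}\xi\|+\int_0^Tj\,ds\Big).
\]
The right side does not depend on $k$, and monotone convergence as $k\to\infty$ completes the proof.

\smallskip
(ii) Lemma \ref{lem:frozen} with $G=\Theta_s'$ gives $[\hat g_s]_\theta\le\sqrt\theta\,\|\rho_s(X,\Theta_s')\|$ for a.e.\ $s$. Hence $L_{\{0\}}<\infty$, and Theorem \ref{thm:iff}\,(ii) applies.

\smallskip
(iii) Apply (D2) to $Y_t=Y_0-\int_0^tg_sds+\int_0^tZ\,dM$, where $Y_0$ is deterministic. For every $t$ and a.e.\ $(\omega,r,v)$ with $r\le t$,
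\begin{equation}\label{forward}
\D_{r,v}Y_t=Z_{r,v}-\int_r^t\D_{r,v}g_s\,ds+\int_r^t\D_{r,v}Z\,dM .
\end{equation}
By Minkowski's inequality and Fubini's theorem, for $\m$-a.e.\ $(r,v)$ we have $\int_0^T\|\D_{r,v}g_s\|ds<\infty$, $\D_{r,v}Z\in\Ltwo(M)$ and $Z_{r,v}\in\Ltwo$. The right side of \eqref{forward} is then c\`adl\`ag on $[r,T]$, has a square integrable supremum, and starts at $Z_{r,v}$. It can be chosen jointly measurable in $(\omega,r,v,t)$ by \cite{SY}.

\smallskip
(iv) Strong differentiability follows from (i) and (ii), because $\|\D F\|^2=\|\D^0F\|^2+\|\D^{\R_0}F\|^2$. Subtracting \eqref{forward} at time $T$ from \eqref{forward} at time $t$ gives \eqref{dbsde} with $\D_{r,v}g_s$ as the integrand of $ds$. We must show that $\D_{r,v}g_s=F_{r,v}(s,\D_{r,v}\Theta_s)$. For $v\ne0$ this is \eqref{jump}.

For $v=0$, note that $f(X,s,\cdot)$ satisfies (L) for a.e.\ $s$. Form $(\gamma_k,A_k)$ at $G=\Theta_s$, using progressively measurable versions. Run the argument for the existence of linearizations on $\Omega\times[0,T]$ with the progressive $\sigma$-algebra. This yields a progressively measurable $(\gamma,A)$, which by Fubini's theorem is a linearization for a.e.\ $s$. Theorem \ref{thm:chain} now gives $\D_{r,0}g_s=\gamma_s(r)+A_s\D_{r,0}\Theta_s$ and the two bounds.

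In both cases $F_{r,v}(s,\cdot)$ is $\ell_s$-Lipschitz, so $|F_{r,v}(s,0)|\le|\D_{r,v}g_s|+\ell_s(\D_{r,v}\Theta_s)$. Hence for $\m$-a.e.\ $(r,v)$ the data of \eqref{dbsde} satisfy the standing assumptions, and the solution is unique. \qed

\subsection{Monotone generators}

We now allow arbitrary growth in $y$. Keep $({\bf A}_f)$\,a), and replace b) and c) by the following condition.
\begin{itemize}
\item[(M)] $f$ is continuous in $\eta$, $\int_0^T\|\sup_{|\eta|\le R}|f(X,s,\eta)|\,\|\,ds<\infty$ for all $R$, and
\[
\la y-\tilde y,f(\tx,s,y,z)-f(\tx,s,\tilde y,\tilde z)\ra\le|y-\tilde y|\,\ell_s(y-\tilde y,z-\tilde z).
\]
\end{itemize}
For existence results in such a setting see \cite{KP}; here we take a solution as given. We obtain a sufficient condition only. We claim no equation for the derivative, since $g_s$ need not be differentiable.

\begin{theorem}\label{thm:mon}
Assume $({\bf A}_\xi)$, $({\bf A}_f)$\,a) and (M), and let $\Theta$ solve \eqref{bsde}. Suppose that $f(\cdot,s,\cdot)$ has a $B$-majorant $\rho_s$ for a.e.\ $s$, jointly Borel in $s$. Then
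\[
\N_B\le c\Big(\|\D^B\xi\|+\liminf_{\theta\searrow0}\int_0^T\|\rho_s(X,\bar\Theta_s)\|\,ds\Big).
\]
In particular, under \eqref{lin} the solution is differentiable for every $\xi\in\DD$.
\end{theorem}

\begin{proof}
{\tt Step 1.} We show that $g$ and $\la Y,g\ra$ belong to $\Lone(\PP\otimes\lambda)$. Apply (M) to $\Theta_s$ and $(w,0)$, and take the supremum over $|w|\le1$. This gives
\[
\la Y_s,g_s\ra+|g_s|\le h_s:=(1+|Y_s|)\Big(\sup_{|\eta|\le1}|f(X,s,\eta)|+a(s)(1+|Y_s|)+b(s)|Z_s|\Big),
\]
and $h\in\Lone(\PP\otimes\lambda)$. In It\^o's formula for $|Y|^2$, the stochastic integral is a uniformly integrable martingale by the Burkholder--Davis--Gundy inequality. Hence $\int_0^T\la Y_s,g_s\ra ds$ is an integrable random variable. Since $\la Y,g\ra\le h$, we get $\la Y,g\ra\in\Lone(\PP\otimes\lambda)$. Then $|g|\le h-\la Y,g\ra$ is integrable too.

{\tt Step 2.} Conditioning \eqref{bsde} on $\C$ gives
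\[
\bar Y_t=\bar\xi+\int_t^T\bar g_s\,ds-\int_t^T\bar Z\,dM^{(0)} .
\]
The c\`adl\`ag version defined by this equation satisfies $\sup_t|\bar Y_t|\le\E[\sup_t|Y_t|\,|\,\C]\in\Ltwo$. Take expectations in It\^o's formulas for $|Y|^2$ and $|\bar Y|^2$, and subtract:
\[
[Y_t]_\theta^2+\int_t^Tq_\theta\,ds=[\xi]_\theta^2+2\,\E\Big[\int_t^Td_s\,ds\Big],\qquad d_s=\E[\la Y_s,g_s\ra|\C]-\la\bar Y_s,\bar g_s\ra .
\]
For a.e.\ $s$, on each set $\{|\bar\Theta_s|\le R\}$ we may write $d_s=\E[\la Y_s-\bar Y_s,g_s\ra|\C]$ and split
\[
g_s=\big(g_s-f(X,s,\bar\Theta_s)\big)+f(X,s,\bar\Theta_s).
\]
The first part is estimated by (M). The second contributes a conditional covariance, to which we apply the Cauchy--Schwarz inequality and Lemma \ref{lem:frozen}. Thus
\[
d_s\le\E\big[|Y_s-\bar Y_s|\,\ell_s(\Theta_s-\bar\Theta_s)\,\big|\,\C\big]+\Big(\Var(Y_s)\;\theta\,\E[\rho_s(X,\bar\Theta_s)^2|\C]\Big)^{1/2}.
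\]

{\tt Step 3.} Put $y^*=\sup_t[Y_t]_\theta<\infty$ and $P_\theta=\int_0^T\|\rho_s(X,\bar\Theta_s)\|ds$, which we may assume finite. Using $2b[Y_s]_\theta[Z_s]_\theta\le2b^2[Y_s]_\theta^2+\frac12q_\theta(s)$, we get
\[
[Y_t]_\theta^2+\frac12\int_t^Tq_\theta\,ds\le[\xi]_\theta^2+2\sqrt\theta\,y^*P_\theta+2\int_t^T(a+b^2)[Y_s]_\theta^2\,ds .
\]
Gronwall's lemma and Young's inequality give $\alpha(\theta)\le c([\xi]_\theta^2+\theta P_\theta^2)$. The estimate follows from \eqref{limit}, whose proof did not use the assumptions on $f$. Under \eqref{lin} we have $P_\theta\le\int_0^T(\|\Gamma_s\|+K(s)\|\Theta_s\|)ds<\infty$ by Jensen's inequality.
\end{proof}

\subsection{Example: a bound along the solution is not enough}

Condition (J) involves $\D f$ only along the solution. Condition (W) involves it along a resampled solution, with $\theta$ arbitrarily small. We show that one cannot put $\theta=0$ in (W). The same example shows that the Picard iterates cannot be omitted from \cite[Remark 4.1]{GS}. We write $\D_r$ for $\D_{r,0}$.

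\begin{theorem}\label{thm:counter}
Let $X=W$, $n=1$ and $T=2$. There are $\xi\in\DD$ and a generator $f(t,z)=f(W,t,z)$ satisfying $({\bf A}_f)$ with the following properties.
\begin{enumerate}[(i)]
\item $f$ is $C^\infty$ in $z$, and $f$ and $\partial_zf$ are bounded and continuous on $[0,2]\times\R$. Moreover $f(t,z)\in\DD$, and on bounded sets of $z$ the derivative $\D_rf(t,z)$ is bounded and Lipschitz in $z$, uniformly in $(\omega,r,t)$.
\item There is $\Gamma\in\bigcap_{p<\infty}\mathrm L_p$ such that $|(\D_rf)(t,Z_t)|\le\Gamma$ for all $r$ and $t$.
\item $Y_t\notin\DD$ for every $t\in[1,2[$.
\end{enumerate}
\end{theorem}

The construction lets $Z$ oscillate in $W_1$ much faster than $g$ does. A bounded slope $\partial_zf$ can then account for almost all of $\D g$, and little is left for $\D f$.

\begin{proof}
{\tt Step 1: the data.} For $k\ge0$ let $t_k=2-2^{-k}$, $E_k=\,]t_k,t_{k+1}]$ and $\Delta_k=W_{t_{k+1}}-W_{t_k}$. For $k\ge1$ take a smooth $p_k$ with values in $[0,1]$ and compact support in the interior of $E_k$, such that $c_k=\int p_k\,dt>0$. Then $c_k\le2^{-k}$.

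Let $\Psi$ be the standard normal distribution function. The Clark--Ocone formula gives
\[
\Psi(\Delta_k)=\tfrac12+\int_{E_k}m_t\,dW_t,
\]
where, for $t\in E_k$, $m_t$ is the centred normal density of variance $1+t_{k+1}-t$ evaluated at $W_t-W_{t_k}$. Thus $0<m_t\le1$, $|\D_rm_t|\le1$, and $\inf_{t\in E_k}m_t>0$ a.s.

Integers $\lambda_1<\lambda_2<\cdots$ with $c_k\lambda_k\ge1$ will be chosen in Step 3. For $t\in E_k$ define
\begin{align*}
G_k&=\sin(\lambda_kW_1)\Psi(\Delta_{k-1}),&u_k&=\lambda_k\cos(\lambda_kW_1)\Psi(\Delta_{k-1})&&(k\ge1),\\
\zeta_t&=c_{k+1}\sin(\lambda_{k+1}W_1)\,m_t,&v_t&=c_{k+1}\lambda_{k+1}\cos(\lambda_{k+1}W_1)\,m_t&&(k\ge0).
\end{align*}
For $r\le1$ we have $\D_rG_k=u_k$ and $\D_r\zeta_t=v_t$. For $r>1$ both derivatives are bounded by $1$. For $t\in E_k$ with $k\ge1$ put
\[
w_t=\frac{u_kv_t}{1+u_k^2+v_t^2},\qquad\text{so that }|w_t|\le\tfrac12 .
\]
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define $\xi=\sum_kk\Delta_k\in\DD$ and
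\[
f(t,z)=p_k(t)\,\chi(z-k)\big(G_k+w_t(z-k-\zeta_t)\big),\qquad t\in E_k,\ k\ge1,
\]
with $f=0$ at all other times.

The variables $G_k$, $w_t$ and $\zeta_t$ are adapted and bounded by $1$. Their Malliavin derivatives are bounded by constants depending only on $k$. For $|z|\le R$, only the indices $k\le R+2$ contribute to $f$. This proves $({\bf A}_f)$ and (i).

{\tt Step 2: the solution.} Let $H(x)=\frac12\sum_{k\ge1}c_k\sin(\lambda_kx)$. By the representation of $\Psi(\Delta_k)$,
\[
\xi+\sum_{k\ge1}c_kG_k=H(W_1)+\sum_{k\ge0}\int_{E_k}(k+\zeta_t)\,dW_t .
\]
Let $Z$ be the martingale integrand of this variable. Then $Z_t=k+\zeta_t$ on $E_k$. Since $|\zeta_t|\le1$, we have $f(t,Z_t)=p_k(t)G_k$ on $E_k$ for $k\ge1$. So $\int_0^2f(t,Z_t)dt=\sum_kc_kG_k$, and the solution of \eqref{bsde} consists of $Z$ and
\[
Y_t=\E[\xi|\mathcal F_t]+\sum_{k\ge1}\Big(\int_t^2p_k\,ds\Big)\E[G_k|\mathcal F_t].
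\]
Fix $t\in[1,2[$. For all large $k$, the $k$th term equals $\frac12c_k\sin(\lambda_kW_1)$. The other terms are in $\DD$. Hence $Y_t-H(W_1)\in\DD$.

If $H(W_1)$ were in $\DD$, the $2\pi$-periodic function $H$ would have a locally square integrable weak derivative. This would force $\sum_kc_k^2\lambda_k^2<\infty$, contrary to $c_k\lambda_k\ge1$. This proves (iii).

{\tt Step 3: choice of the frequencies.} For $t\in E_k$ with $k\ge1$, the factor $z-k-\zeta_t$ vanishes at $z=Z_t$. Therefore
\[
(\D_rf)(t,Z_t)=p_k(t)\,(\D_rG_k-w_t\D_r\zeta_t).
\]
For $r>1$ this is bounded by $2$. For $r\le1$ its absolute value is at most
\[
|u_k-w_tv_t|=\frac{|u_k|(1+u_k^2)}{1+u_k^2+v_t^2}\le R_k:=\frac{\lambda_k(1+\lambda_k^2)}{1+\inf_{s\in E_k}v_s^2}.
\]
Suppose $\lambda_k$ has been chosen. As $\lambda_{k+1}\to\infty$, the law of $\lambda_{k+1}W_1$ modulo $2\pi$ tends to the uniform law. Since $\inf_{E_k}m>0$ a.s., it follows that $\inf_{E_k}v^2\to\infty$ in probability.

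By bounded convergence, we can choose an integer $\lambda_{k+1}>\max\{\lambda_k,1/c_{k+1}\}$ with $\|R_k\|_{\mathrm L_k}\le2^{-k}$. Each $R_k$ is bounded, so $\Gamma=2+\sum_kR_k$ lies in every $\mathrm L_p$ with $p<\infty$. This proves (ii).
\end{proof}

\appendix
\section{Appendix}

{\bf Proof of Lemma \ref{lem:split}}

\medskip
{\tt Step 1.} Let $F=P(M(C_1),\dots,M(C_l))$, where the polynomial $P$ is affine in each variable. The sets $C_i$ are disjoint and of finite measure, and each is contained in $[0,T]\times B$ or disjoint from it. Such functionals are the finite sums of multiple integrals of elementary kernels. They are dense in $\Ltwo$ and in $\DD^B$.

Substituting $M=M^{(0)}+M^{(1)}$ gives
\[
F=\sum_{S\subseteq\{1,\dots,l\}}\phi_S\prod_{i\in S}M^{(1)}(C_i)
\]
with $\C$-measurable coefficients $\phi_S$. The variables $M^{(1)}(C_i)$ are centred and independent of each other and of $\C$. Their variances are $\tau_i=\theta\m_B(C_i)$. Since $\D_{r,v}F=\partial_iP$ on $C_i$, we obtain
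\[
\Var(F)=\sum_{S\ne\emptyset}|\phi_S|^2\prod_{i\in S}\tau_i\le\sum_S\#S\,|\phi_S|^2\prod_{i\in S}\tau_i=\theta\,\E[|\D^BF|^2\,|\,\C].
\]
Both ends of this inequality are continuous from $\DD^B$ to $\Lone$. This proves (ii).

{\tt Step 2.} In Step 1 we have $\bar F=\phi_\emptyset=P(M^{(0)}(C_1),\dots,M^{(0)}(C_l))$. By density, the conditional expectation of $I_k(f_k)$ is the multiple integral of $f_k$ with respect to $M^{(0)}$. The control measure of $M^{(0)}$ is $(1-\theta\one_B)\m$. So for every $F=\sum_kI_k(f_k)\in\Ltwo$,
\[
[F]_\theta^2=\|F\|^2-\|\bar F\|^2=\sum_{k\ge1}k!\int\big(1-(1-\theta)^{n_B}\big)|f_k|^2\,d\m^{\otimes k}.
\]
As $\theta\searrow0$, the factor $1-(1-\theta)^{n_B}$ decreases to $0$. Its quotient by $\theta$ equals $\sum_{0\le i<n_B}(1-\theta)^i$ and increases to $n_B$. This proves (i).

{\tt Step 3.} Let $Z=\zeta\one_C$, where $C\subseteq\,]s,s']\times\R$ is a rectangle of finite measure and $\zeta$ is bounded and $\mathcal F_s$-measurable. The centred variable $M^{(1)}(C)$ is independent of $\sigma(\zeta)\vee\C$. Hence $\E[\zeta M(C)|\C]=\bar\zeta M^{(0)}(C)$, and $\bar\zeta$ is a functional of $X^{(0)}$ up to time $s$. The first claim of (iii) follows by linearity and density.

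The It\^o isometries for $M$ and $M^{(0)}$ now give
\begin{align*}
\Big\|F+\int_t^TZ\,dM\Big\|^2&=\|F\|^2+\int_t^T\|Z_s\|^2ds,\\
\Big\|\bar F+\int_t^T\bar Z\,dM^{(0)}\Big\|^2&=\|\bar F\|^2+\int_t^T\big(\|\bar Z_s\|^2-\theta\|\one_B\bar Z_s\|^2\big)ds .
\end{align*}
Subtracting the second line from the first proves the second claim. \qed

\end{document}
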